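\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\title{Primes in arithmetic progressions on average:\\ the third moment below $x^{7/8}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $E_x(q,a)$ for the error in the prime number theorem for progressions and $M(Q)=\sum_{q\le Q}\phi(q)\sum'_aE_x(q,a)^3$. We evaluate $M(Q)$ asymptotically for $Q\ge x^{13/15+\eps}$, using the zero-free half-plane $\Re s>7/8$. On GRH the range becomes $Q\ge x^{17/20+\eps}$, and $Q\ge x^{5/6+\eps}$ for a dyadic block of moduli.
\end{abstract}

\section{Introduction}

For $(a,q)=1$ put
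\[E_x(q,a):=\sum_{\substack{p\le x\\p\equiv a(q)}}\log p-\frac x{\phi(q)},\qquad M(Q):=\sum_{q\le Q}\phi(q)\sideset{}{'}\sum_{a=1}^qE_x(q,a)^3,\qquad X:=\frac xQ.\]
If the errors had size $\sqrt{x/q}$ and did not cancel, $M(Q)$ would be about $Q^3X^{3/2}$. Hooley \cite{H} showed that they do cancel. Parry \cite{P1} obtained the first power saving, with the bound
\[Q^3X^{7/5}+x^3(\log x)^{-A},\]
and in \cite{P2} replaced $7/5$ by $1+\eps$. Because of the second term, these results concern progressions whose length $X$ is at most a power of $\log x$.

Let $\theta(x)=\sum_{p\le x}\log p$, $c_0=\gamma+\log2\pi+\sum_p\frac{\log p}{p(p-1)}$ and
\begin{align*}
\mathcal M(Q):={}&\frac3{\pi^2}Q^2x\Big\{\big(\log x-\tfrac32\log X\big)^2+c_1\log x+c_2\log X+c_3\Big\}\\
&+3\big(\theta(x)-x\big)Qx\big(\log Q-c_0-1\big).
\end{align*}

\begin{theorem}
There are absolute constants $c_1,c_2,c_3$ and $\delta>0$ such that the following hold for $2\le Q\le x$ and $\eps>0$.

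\emph{(A)} We have
\[M(Q)=\mathcal M(Q)+O\big(Q^2xX^{-\delta}\log x+x^{41/15+\eps}\big).\]

\emph{(B)} On GRH, $41/15$ may be replaced by $27/10$.

\emph{(C)} On GRH, for $x^{5/6}\le P\le Q$,
\[M(Q)-M(P)=\mathcal M(Q)-\mathcal M(P)+O\big(Q^2xX^{-\delta}\log x+Q^{1/2}x^{9/4+\eps}\big).\]
\end{theorem}

The errors are $o(Q^2x\log^2x)$ once $Q$ exceeds $x^{13/15+\eps}$, $x^{17/20+\eps}$ and $x^{5/6+\eps}$ respectively. Part (A) uses the theorem of \cite{O} that no Dirichlet $L$-function vanishes in $\Re s>7/8$. That theorem allows the second line of $\mathcal M(Q)$ to dominate the first when $Q<x^{7/8}$, so it must be retained. A proof of GRH has been announced by Alp\"oge \cite{Al}. We have not checked it, and keep GRH as a hypothesis.

Part (A) gives $M(Q)\ll Q^3X^{7/5}\log^2x$, with no second term, for all $Q\ge x^{5/6+\eps}$. (It also shows that the logarithms are needed when $X$ is small.) It gives a power saving on $Q^3X^{3/2}$ for $x^{37/45+\eps}\le Q\le x^{1-\eps}$. Such a saving is predicted by the $q$-analogue of the conjecture of Montgomery and Soundararajan \cite{MS}, studied conditionally by Leung \cite{Le}. We expect $M(Q)\sim\mathcal M(Q)$ for all $Q\ge x^{1/2+\eps}$, but cannot prove it.

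Here is an outline. Like Hooley we switch to the complementary divisors, and like Vaughan \cite{V} we subtract a major arc model from the primes. If $F$ is the exponential sum of the difference, the error in $M(Q)$ is governed by $x\int|F|^3$. Even on GRH the usual argument gives only $\int|F|^3\ll x^{7/4+\eps}$, which stops at $Q=x^{7/8}$. So does the fourth moment bound $x^{5/2+\eps}$, which corresponds to the square-root exceptional set for Goldbach's problem obtained by Li and Liu \cite{LL}. We lower $7/4$ to $26/15$. If a bilinear sum is large at many frequencies $\xi$, their dilates $k\xi$ must collide often, and we count the collisions with lattices. This fails for products of four variables near $x^{1/4}$. There we use the linear relations among the dilates of a single $\xi$. The first step is in the spirit of the spacing problems of Bombieri and Iwaniec \cite{BI}, and additive structure in a set of large values was exploited by Guth and Maynard \cite{GM}.

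Section 2 deduces the theorem from two lemmas. Section 3 proves the first, which contains the estimates for $F$. Section 4 proves the second, an average of singular series. Its short-interval counterpart has been studied by Kuperberg \cite{K} and by de la Bret\`eche.

\section{Proof of the theorem, subject to Lemmas \ref{L1} and \ref{L2}}

Both $A\ls B$ and $A=O^*(B)$ mean $A\ll x^\eps B$ for every $\eps>0$. We write $\hat u(\xi)=\sum u(n)e(n\xi)$ and
\[\omega_N(\xi)=\min(N,\|\xi\|^{-1}),\qquad\omega=\omega_x,\qquad\hh(\xi)=\min_{r\ge1}\max(r,x\|r\xi\|)\le\sqrt x.\]
All parameters are at most $x^{O(1)}$. The lattice $\{(t,x(t\xi-j)):t,j\in\mathbb Z\}$ has determinant $x$ and no nonzero vector shorter than $\hh(\xi)$. Hence
\begin{gather}
\#\{1\le t\le T:\|t\xi\|\le W/x\}\ll W/\hh(\xi)+TW/x\qquad(T\le W),\label{count}\\
\sum_{t\le T}\omega_{x/t}(t\xi)\ls x/\hh(\xi)+T.\label{vino}
\end{gather}
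For nonzero integers $a,a'$ with $g=(a,a')$ we have
\begin{equation}\label{ker}
\int_0^1\omega_N(\alpha-a\xi)\,\omega_{N'}(\alpha'-a'\xi)\,d\xi\ls1+\omega_{N'g/|a|}\Big(\frac{a'\alpha-a\alpha'}g\Big).
\end{equation}
Indeed the left side is the density of the image of $\omega_N(\tau)\omega_{N'}(\tau')d\tau d\tau'$ under $(a'\tau-a\tau')/g$. The image of $\omega_N$ under multiplication by $n$ is $\ls1+\omega_{N/|n|}$, and $\omega_N*\omega_{N'}\ls\omega_{N'}$. As $x/\hh(\xi)\le\sum_{t\le\sqrt x}\omega_{x/t}(t\xi)$, it follows that
\begin{equation}\label{stab}
\omega*\hh^{-1}\ls\hh^{-1}.
\end{equation}
For $\varphi\ge0$ on $\mathbb R/\mathbb Z$ put
\[\mathcal W_d(\varphi;L)=\sum_{0<|A|,|B|\le L}\iint\varphi(\xi)\varphi(\xi')\,\omega\big(d(A\xi-B\xi')\big)\,d\xi\,d\xi'.\]
If the Fourier coefficients of $\varphi$ are negligible beyond $x^{O(1)}$, then expanding $\omega$ and using the divisor bound and Cauchy's inequality gives
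\begin{equation}\label{spec}
\sum_{g\le G}\mathcal W_{mg}(\varphi;L)\ls GL^2\|\varphi\|_1^2+\sum_{j\ne0}\Big|\sum_{0<|A|\le L}\hat\varphi(Aj)\Big|^2\ls GL^2\|\varphi\|_1^2+L\|\varphi\|_2^2.
\end{equation}

A \emph{family of size $\mathcal F$} consists of the nontrivial zeros with $|\Im\rho|\le T$, $T\geq1$, either for all characters mod $r$ with $rT\ls\mathcal F$, or for all primitive characters of conductor at most $r$ with $r^2T\ls\mathcal F$. By the Ingham--Huxley density theorem \cite[Theorem 10.4]{IK}, the number with $\Re\rho\ge\sigma\ge1/2$ is $\ls\mathcal F^{\nu(\sigma)}$, where
\[\nu(\sigma)=(1-\sigma)\max\Big(2,\min\Big(\frac3{2-\sigma},\frac3{3\sigma-1}\Big)\Big).\]
The graph of $\nu$ lies under the broken line through $(\frac12,\frac65)$, $(\frac34,\frac35)$, $(\frac78,\frac14)$. So by \cite{O}
\begin{equation}\label{zeros}
\sum_\rho U^{\Re\rho}\ls U^{7/8}\mathcal F^{1/4}+U^{3/4}\mathcal F^{3/5}+U^{1/2}\mathcal F^{6/5},
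\end{equation}
and the first term dominates if $\mathcal F\le U^{1/3}$. On GRH the bound is $U^{1/2}\mathcal F$. Since $\nu\le1$, higher zeros may be included with the weight $T/|\rho|$.

In the three parts of the theorem take respectively
\[(R,Z)=(x^{4/15},x^{2/7}),\qquad(x^{3/10},x^{3/10}),\qquad(x^{1/3},x^{1/3}).\]
A quantity is \emph{negligible} if it is $\ls x^3/R$. For $\xi\in\mathbb Q/\mathbb Z$ of denominator $r$ let $\cc(\xi)=\mu(r)/\phi(r)$, and let $\Xi$ be the set of $\xi$ with $r\le Z$. Vaughan's model is
\[\Lambda_Z(n)=\sum_{\xi\in\Xi}\cc(\xi)e(n\xi)=\sum_{d|n,\ d\le Z}\lambda_d,\qquad\lambda_d\ls1.\]
Let $\vartheta(n)=\log n$ for primes $n\le x$ and $\vartheta(n)=0$ otherwise. Put $f=\vartheta-\Lambda_Z1_{(0,x]}$ and $F=\hat f$.

\begin{lemma}\label{L1}
\emph{(a)} $\|F\|_\infty\ls x^{7/8}$, and $\|F\|_\infty\ls x^{3/4}$ on GRH.

\emph{(b)} For $Y\ge1$, $\int|F|^2/\max(\hh,Y)\ls x^{3/4}Y^{-1/2}+x/Z$. On GRH the first term may be omitted.

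\emph{(c)} In cases \emph{(A)} and \emph{(B)}, $\int|F|^3\ls x^2/R$.

\emph{(d)} In case \emph{(C)}, for $L\le Z$, $\ \sum_{g\le G}\mathcal W_{mg}(|F|^2;L)\ls GL^2x^2+L^{1/2}x^{5/2}$.
\end{lemma}

For distinct integers $0,l_1,\dots,l_j$ ($j=1,2$) occupying $\nu_p$ classes mod $p$, let
\[\Sg(l_1,\dots,l_j)=\prod_p\Big(1-\frac1p\Big)^{-j}\Big(1-\frac{\nu_p-1}p-\frac1{p^2}\Big).\]
Sums of $\Sg$ are always over such tuples. The mean of $\Sg(l)$ is $1$. The mean of $\Sg(l,l_2)$ over $l_2$ is $\Sg_1(l):=|l|/\phi(|l|)$, whose mean is $\Sg_0:=\zeta(2)\zeta(3)/\zeta(6)$. For an interval $I\ni0$ of length $H$ define
\begin{align*}
\mathcal G(I)&=\sum_{l_1,l_2\in I}\Sg(l_1,l_2)-2H\sum_{0\ne l\in I}\Sg_1(l)+H^2\Sg_0,\\
\mathcal R(H)&=\sum_{l_1,l_2}\Sg(l_1,l_2)\Big(1-\frac{\operatorname{diam}\{0,l_1,l_2\}}H\Big)_+-3\sum_{l\ne0}\Sg_1(l)(H-|l|)_++2H^2\Sg_0.
\end{align*}

\begin{lemma}\label{L2}
For $H,X\ge1$ we have $\mathcal R(H)\ll H^\eps$ and, with absolute $c,c'$ and $\delta>0$,
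\begin{gather}
\mathcal G(I)=-H(\log H+c_0-1)+O(H^{3/5}),\label{G}\\
2X^2\int_X^\infty\mathcal R(H)\frac{dH}{H^3}=\frac{27}{2\pi^2}\log^2X+c\log X+c'+O(X^{-\delta}).\label{R}
\end{gather}
\end{lemma}

\subsection{Opening the cube}

In cases (A) and (B) the moduli $q\le x/R$ are negligible. To see this write $E_x=E'+E''$, where $E'$ comes from the characters of conductor at most $R$. The explicit formula and \eqref{zeros} give $\phi(q)E'\ls x^{7/8}R^{1/4}$ and $\sum_{q,a}|E'|^2\ls x^{7/4}$. On GRH these bounds are $x^{1/2}R$ and $xR$. Also $\phi(q)E''\ls x$, and $\sum_{q,a}|E''|^2\ls x^2/R$ by the large sieve. Each of the three products is $\ls x^3/R$.

Now let $q$ run over an interval $\mathcal Q\subset(Q,2Q]\cap[1,x]$, where $X=x/Q\le R$, and $X\le x^{1/6}$ in case (C). Put
\[\kappa=1_{(0,x]}-x^{-9}1_{(x^{10},2x^{10}]},\qquad h=\kappa\Lambda_Z.\]
The distant interval is a device for subtracting the expected value. We have
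\[\frac q{\phi(q)}1_{(a,q)=1}=\sum_{r|q}\frac{\mu(r)}{\phi(r)}c_r(a),\]
and the Ramanujan sum $c_r$ has mean modulus $\ls1$. So $\sum_{n\equiv a(q)}(f+h)(n)$ and $1_{(a,q)=1}E_x(q,a)$, which are both $\ls X$, differ by $\ls x/Z$ in $\ell^1$ over $a$. Define
\[[u_1,\dots,u_j]=\sum_{q\in\mathcal Q}q\sum_{m|q,\ m\le Z}\frac{\mu(m)}m\sum_{\substack{n_1\equiv\dots\equiv n_j(q)\\n_i\text{ distinct}}}u_1(n_1)\cdots u_j(n_j).\]
The weight of $q$ is $\phi(q)+O^*(Q/Z)$. Up to a negligible error, the part of $M$ coming from $\mathcal Q$ is therefore
\begin{equation}\label{open}
[f,f,f]+3[f,f,h]+3[f,h,h]+[h,h,h]+3[\vartheta^2,f+h]+[\vartheta^3].
\end{equation}
Write $n_i=n+l_iq$ and $(a,b,c)=(l_2-l_3,l_3-l_1,l_1-l_2)$. Fourier inversion gives
\begin{equation}\label{four}
[u_1,u_2,u_3]\ll Q\sum_{m\le Z}\frac1m\sum_{a,b,c}\ \iint\limits_{\xi_1+\xi_2+\xi_3=0}\prod_i|\hat u_i(\xi_i)|\ \omega_{Q/m}\big(m(c\xi_1-a\xi_3)\big).
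\end{equation}
Here $(a,b,c)$ runs over the triples of nonzero integers with sum zero that the supports permit. Note that $c\xi_1-a\xi_3=a\xi_2-b\xi_1=b\xi_3-c\xi_2$.

\subsection{Three factors $f$}

Here $|a|,|b|,|c|\le X$, and we keep this restriction when splitting $f$.

\emph{Cases (A) and (B).} Let $0\le\eta\le1$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Write $f=f_1+f_2$ with $\hat f_1=F\eta(R|F|/x)$. Both parts are real and decay rapidly beyond $x^{O(1)}$. If at least two of the $u_i$ are $f_1$, then
\[\prod|\hat u_i(\xi_i)|\ll\sum_{i<j}\varphi(\xi_i)\varphi(\xi_j),\qquad\varphi=|F|^{3/2}\eta(2R|F|/x).\]
By \eqref{spec} and Parseval these terms give $\ls Q(X^2xR+X\int|F|^3)$, which is negligible by Lemma \ref{L1}(c).

Otherwise we may suppose $u_1=u_2=f_2$ and $l_3=0$, and we use the standard box norm argument. Let $\Gamma_c(j)=\sum_{s\bmod c}|\sum_{n\equiv s(c)}f_2(n)f_2(n+j)|^2$. Cauchy's inequality, first in $n$ and then in the class mod $mc$, gives for any $\tau$
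\[\Big|\sum_{n,y}e(\tau y)u_3(n)f_2(n+ml_1y)f_2(n+ml_2y)\Big|^2\ls x\sum_j\big(\Gamma_{mc}(ml_1j)+\Gamma_{mc}(ml_2j)\big).\]
Now $\sum_j\Gamma_c(j)=\sum_{c|i}|\sum_nf_2(n)f_2(n+i)|^2$. By the divisor bound, the sum of the last $j$-sum over $l_1,l_2$ is
\[\ls\sum_c\Big(X\Gamma_{mc}(0)+\sum_j\Gamma_{mc}(j)\Big)\ls X\|f_2\|_2^4+X^2\|f_2\|_4^4+\|\hat f_2\|_4^4\ls\frac{x^3}{R^2}.\]
Here we used $\|f_2\|_\infty\ls1+\|\hat f_1\|_1\ls R$, $\|\hat f_2\|_\infty\le2x/R$ and $R^3\le x$. The weight on $y=q/m$ has a Fourier transform of $L^1$ norm $\ls Q$. So these terms give $\ls Q\cdot X\cdot x^2/R$, which is negligible.

\emph{Case (C).} In \eqref{four} fix $m$, and replace $(a,b,c)$ by $g(a,b,c)$ with $(a,b,c)$ primitive and $G\le g<2G$. By Cauchy's inequality in $(g,\xi_3)$, the square of the inner sum is
\[\ls Gx\sum_g\sum_{\substack{a,b,c\\a',b',c'}}\iiint|F(\xi_1)F(\xi_2)F(\xi_1')F(\xi_2')|\,\omega\big(mg(c\xi_1-a\xi_3)\big)\,\omega\big(mg(c'\xi_1'-a'\xi_3)\big),\]
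where $\xi_1+\xi_2=\xi_1'+\xi_2'=-\xi_3$. By the symmetry between $a'$ and $b'$, assume that neither $(a,a')$ nor $(b,b')$ exceeds $\max\{(a,b'),(b,a')\}$. Bound the product by $|F(\xi_1)F(\xi_1')|^2+|F(\xi_2)F(\xi_2')|^2$. The two terms are alike. In the first, integration over $\xi_3$ using \eqref{ker} leaves $\omega(mg(A\xi_1-B\xi_1'))$, where
\[d=(a,a'),\qquad A=ca'/d,\qquad B=c'a/d.\]
The pair $(A,B)$ determines $c,c',a/d,a'/d$ in $\ls1$ ways. It does the same for $(a,b')$ and $(b,a')$, which divide $a/d$ and $a'/d$. The equations $b'=-c'-d(a'/d)$ and $b=-c-d(a/d)$ fix $d$ modulo each of these two numbers, and hence fix $d$. By Lemma \ref{L1}(d) the square is $\ls Gx\sum_g\mathcal W_{mg}(|F|^2;X^2/G^2)\ls Xx^{7/2}$. Thus $[f,f,f]\ls Q^{1/2}x^{9/4}$.

\subsection{Two factors $f$}

Let $\mathcal N(u)^2=\int|\hat u|^2(x/\hh+XZ)$. For $u,v$ supported in $|n|\le2x$ we claim
\begin{equation}\label{bil}
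[u,v,h]\ls x\,\mathcal N(u)\mathcal N(v),\qquad[u,v]\ls Q\,\mathcal N(u)\mathcal N(v).
\end{equation}
In \eqref{four} we have $c\ll X$. For the near part of $h$, $a\ll X$ and the transform is $\ls\sum_{d\le Z}\omega(d\xi)$. For the distant part, $a\ll x^9X$ and the transform is $\ls x^{-9}\sum_{d\le Z}\omega_{x^{10}}(d\xi)$. Separate $u$ from $v$ by Cauchy's inequality and integrate over $\xi_3$ by \eqref{ker}. The weight left on $|\hat u(\xi_1)|^2$ is $\ls1+\omega_{x/D}(D\xi_1)$, with $D=m|c|d/(d,ma)$. For fixed $a$, each $D$ arises $\ls1$ times. Applying \eqref{vino} for each dyadic range of $m$ proves the first bound. The second follows directly from \eqref{vino}.

By Lemma \ref{L1}(b) and \eqref{stab}, $\mathcal N(f)^2$ and $\mathcal N(f\log)^2$ are $\ls x^{7/4}$. When $X\le x^{1/12}$, it follows that $[f,f,h]$ and $[f\log,f]$ are $O(Q^2xX^{-\delta})$. For larger $X$ the second is negligible. So is the first on GRH, since then $\mathcal N(f)^2\ls x^2/R$.

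There remains $[f,f,h]$ in case (A) with $X>x^{1/12}$. Put $Y=x^{1/15}$. Let $w$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[0,1]$, and set
\[f^\flat(n)=w(n/x)\int_{\hh\le Y}F(\xi)e(-n\xi)\,d\xi.\]
Lemma \ref{L1}(b) and \eqref{stab} give $\mathcal N(f^\flat)^2\ls x^{7/4}$ and $\mathcal N(f-f^\flat)^2\ls x^{103/60}$. By \eqref{bil} we need only treat $[f^\flat,f^\flat,h]$. Dropping distinctness costs $\ls Q^2X\|f^\flat\|_2^2\ls x^{11/4}Y^{1/2}/X$, which is negligible. The sum over the $n_i$ becomes
\[q^{-2}\sum_{j,j'\bmod q}\hat f^\flat(j/q)\,\hat f^\flat(j'/q)\,\hat h\big(-(j+j')/q\big).\]
Only fractions with $\hh\le x^\eps Y$ matter. Since $x\|rj/q\|$ is either $0$ or at least $X/2$, these have denominator $\ls Y$, and there are $\ls Y$ of them. For rational $\alpha$ of denominator at most $Z^2$,
\begin{equation}\label{near}
\sum_{\xi\in\Xi,\ \xi\ne-\alpha}\frac{|\cc(\xi)|}{\|\alpha+\xi\|}\ls Z+\sum_{r\le Z,\ r\alpha\notin\mathbb Z}\frac1{\|r\alpha\|}\ls Z^2.
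\end{equation}
As $\sum\kappa(n)\ll1$, this gives $\hat h(\alpha)\ls Z^2$. The total is $\ls x^2Y^2Z^2$, which is negligible.

\subsection{At most one factor $f$}

Put $\Theta(t)=\theta(t)-t$. Fix $m\le Z$ and distinct $l_0=0,l_1,l_2$. Let each of $I_0,I_1,I_2$ be one of the two intervals in $\kappa$, with $I_0$ the shortest. Let $\mathcal P$ be the set of $(t,y)$ with $t+ml_iy\in I_i$ for all $i$ and $my$ in a subinterval of $\mathcal Q$. For rational $\xi_0,\xi_1,\xi_2$ write $\alpha=\sum\xi_i$ and $\beta=m\sum l_i\xi_i$ mod $1$, and let
\[\mathfrak s_m=\sum_{\alpha=\beta=0}\cc(\xi_0)\cc(\xi_1)\cc(\xi_2).\]
Checking prime by prime, the terms with least common denominator $r$ have absolute sum $\ll r^{\eps-2}(r,ml_1l_2(l_1-l_2))$. So those with $r>Z$ contribute $\ls1/Z$. Multiplying local densities gives $\sum_m\mu(m)m^{-2}\mathfrak s_m=\Sg(l_1,l_2)$. We claim that for $(u,dU)=(\Lambda_Z,dt)$, or $(f,d\Theta)$ with $I_0=(0,x]$,
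\begin{equation}\label{lin}
\sum_{(n,y)\in\mathcal P}u(n)\Lambda_Z(n+ml_1y)\Lambda_Z(n+ml_2y)=\mathfrak s_m\iint_{\mathcal P}dy\,dU(t)+O^*\Big(\frac{|I_0|Q}R\Big).
\end{equation}

Fix the denominators $r_i$ and let the numerators run over all residues. For $AB\ne0$ the form $A\xi_1+B\xi_2$ is then equidistributed on a cyclic group of order $[r_1/(r_1,A),r_2/(r_2,B)]$. Hence, with $\xi_i\in\Xi$,
\begin{equation}\label{res}
\sum_{A\xi_1+B\xi_2\ne0}\frac{|\cc(\xi_1)\cc(\xi_2)|}{\|A\xi_1+B\xi_2\|}\ls Z^2,\qquad\sum_{A\xi_1+B\xi_2=0}|\cc(\xi_1)\cc(\xi_2)|\ls1.
\end{equation}

Let $u=\Lambda_Z$ and expand all three factors. If $\alpha\ne0$, summing over $n$ and then $y$ gives
\[\sum_{\mathcal P}e(n\alpha+y\beta)\ll\|\alpha\|^{-1}\sum_i\omega_Q(\beta-ml_i\alpha).\]
The $i$th argument does not involve $\xi_i$, so \eqref{near} and \eqref{res} bound the total by $Z^2(Z^2+Q)\ll xQ/R$. If $\alpha=0\ne\beta$, the sum is $\ll|I_0|/\|\beta\|$. Equidistribution on the group $\alpha=0$ bounds the total by $|I_0|\sum[r_0,r_1,r_2]^{-1}\ls|I_0|$. The terms $\alpha=\beta=0$ give the main term.

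Let $u=f$ and expand the other two factors. If $\beta\ne0$, sum over $y$ first. On each of $O(1)$ ranges of $n$ the endpoints are constant or of the form $\lfloor(\text{const}\pm n)/l\rfloor$. The function $e(\beta\lfloor n/l\rfloor)$ is a combination of linear phases with total mass $\ll\log2l$. So these terms give $\ls Z^2\|F\|_\infty$, which is $\ls xQ/R$ in all three cases. The set of pairs with $\beta=0$ is stable under multiplication by integers free of primes up to $Z$. There we may replace $e(n(\xi_1+\xi_2))$ by $c_r(n)/\phi(r)$, where $r$ is the denominator of $\xi_1+\xi_2$. By \eqref{near},
\[\sum_{n\le t}f(n)\frac{c_r(n)}{\phi(r)}=\frac{\mu(r)}{\phi(r)}\big(\theta(t)-t1_{r\le Z}\big)+O^*(Z^2),\]
and partial summation completes the proof of \eqref{lin}.

The same proof, with $\xi_2=0$, works for two variables. It allows subintervals of $(0,x]$, and hence a weight $\log n$. Sum \eqref{lin} over $m$ and the $l_i$, whose total weight is $O(X^2)$. The errors are negligible. A variable in the distant interval replaces $\Sg$ by its mean, as one sees from the divisor expansion \eqref{div} below and its one-variable analogues. With $H=x/q$ and $I=(-t/q,(x-t)/q]$, the terms of \eqref{open} not yet estimated amount to
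\[\int_{\mathcal Q}q\Big\{x\mathcal R(H)+\int_0^x\mathcal D_1(t)\,dt+\int_0^x\big(\mathcal D_1(t)+\mathcal D_2(t)\big)\,d\Theta(t)\Big\}dq,\]
where
\begin{align*}
\mathcal D_1(t)&=\frac6{\pi^2}(\log^+t)^2+3\log^+t\,\Big(\sum_{l\in I}\Sg(l)-H\Big),\\
\mathcal D_2(t)&=3\mathcal G(I)+3\sum_{l\in I}\Sg(l)\log^+(t+lq).
\end{align*}

\subsection{The main terms}

We have $\sum_{l\geq1}\Sg(l)l^{-s}=\zeta(s)\zeta(s+1)B(s)$, where $B$ converges absolutely for $\Re s>-1/2$ and $B(0)=6/\pi^2$. Hence $\sum_{0<l\le v}\Sg(l)-v\ll\log(v+2)$. By Perron's formula this difference equals $-3\pi^{-2}\log v+\text{const}+D(v)$ with $\int_0^vD\ll v^{3/5}$. Integration by parts gives
\[\int_0^x\mathcal D_1=\frac6{\pi^2}x\big(\log^2x-3\log x\log H+\ell\big)+O(xH^{-1/4}\log x),\]
where $\ell$ is a fixed linear polynomial in $\log x$ and $\log H$.

By \eqref{G}, $\mathcal D_1+\mathcal D_2=3H(\log q-c_0)+O^*(H^{3/5})$. This function has variation $\ls1$ on each of the $O(H)$ intervals $J$ where $I\cap\mathbb Z$ is constant. The explicit formula and \eqref{zeros} give
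\[\sum_J\sup_{J'\subset J}\Big|\int_{J'}d\Theta\Big|\ls Hx^{1/2}+\sum_{|\rho|\le x}x^{\Re\rho}\min\Big(1,\frac H{|\rho|}\Big)\ls x^{7/8}H^{1/4}.\]
So the $d\Theta$-integral is $3H(\log q-c_0)\Theta(x)$, with a total error $\ls Q^2x^{7/8}X^{17/20}$. In case (A) this is $O(Q^2xX^{-\delta})$ if $X\le x^{1/7}$, and negligible otherwise. On GRH the error is $\ls x^{5/2}$.

Finally add the dyadic blocks. By \eqref{R}, the integral of the main terms over $0<q\le Q$ is $\mathcal M(Q)+O(Q^2xX^{-\delta})$, because
\[\log^2x-3\log x\log X+\tfrac94\log^2X=\big(\log x-\tfrac32\log X\big)^2.\]
For $Q\le x/R$ this integral is negligible. The theorem follows.

\section{Proof of Lemma \ref{L1}}

Take a smooth partition of unity $w(n/x')$, $x'=2^{-j}x$, with $w$ supported in $[1/2,2]$. Prime powers and blocks with $x'\le x^{1+\eps}/Z$ satisfy all four bounds trivially, with \eqref{spec} for (d). The cutoff at $x$ amounts to convolution with a kernel $\ll\omega$. This is harmless by Young's inequality, \eqref{ker} and \eqref{stab}. Also $\hh$ does not increase when $x$ is replaced by $x'$.

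So rename $x'$ as $x$, and from now on let
\[F=S-S^\sharp,\qquad S(\xi)=\sum\Lambda(n)w(n/x)e(n\xi),\qquad S^\sharp(\xi)=\sum\Lambda_Z(n)w(n/x)e(n\xi).\]
Here $R$ is the same power of the new $x$, and $R\le Z\le x^{1/2-\eps}$. It suffices to prove (a) and the following:
\begin{align}
\int_{\hh\le y}|F|^2&\ls x^{3/4}y^{1/2}\quad(y^2\text{ on GRH})&&(y\le Z,\ y\le x^{1/3}),\label{i}\\
\sum_j\Big|\sum_{A\sim L}\widehat{|F|^2}(Aj)\Big|^2&\ls LxZ^4+L^2x^2+L^{1/2}x^{5/2}&&(\text{case (C)},\ L\le Z),\label{ii}\\
\int|F|^3&\ls x^2/R&&(\text{cases (A), (B)}).\label{iii}
\end{align}
In (b), the heights not covered by \eqref{i} are handled by Parseval.

\subsection{Proof of (a) and \eqref{i}}

For $r\le\Delta$ let $\mathfrak M(r,\Delta)$ consist of the points $j/r+\beta$ with $(j,r)=1$ and $|\beta|\le\Delta/rx$. On it put
\[S_r(j/r+\beta)=-\frac1{\phi(r)}\sum_{\chi\bmod r}\tau(\bar\chi)\chi(j)\sum_{|\Im\rho|\le x^\eps\Delta/r}\int w(t/x)t^{\rho-1}e(\beta t)\,dt.\]
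By Poisson summation, $S^\sharp(\xi)$ comes from at most one point of $\Xi$, lying within $x^{\eps-1}$ of $\xi$. In particular $S^\sharp\ls x/\hh$. If that point is not $j/r$, its denominator is $\gtrsim x/\Delta$. The explicit formula therefore gives
\begin{equation}\label{expl}
F=S_r+O^*(x/Z+\Delta)\quad\text{on }\mathfrak M(r,\Delta),
\end{equation}
and the error is $O^*(x^{1/2})$ if $\Delta\le Z$.

The integral in $S_r$ is $\ll x^{\Re\rho}(1+x|\beta|)^{-1/2}$ by the first and second derivative tests. Choose $r$ attaining $\hh(\xi)=y$. Then $S_r\ls y^{-1/2}\sum x^{\Re\rho}$ over a family of size $y$. By \eqref{zeros} this proves (a), and also
\begin{equation}\label{point}
F(\xi)\ls x^{7/8}y^{-1/4}\quad\big((xy)^{1/2}\text{ on GRH}\big)\qquad(y\le R).
\end{equation}
Let $r^*$ be the conductor of $\chi$. Orthogonality in $j$ and Plancherel in $\beta$ give
\[T(r,\Delta):=x\int_{\mathfrak M(r,\Delta)}|S_r|^2\ls\sum_{\chi\bmod r}\frac{r^*}r\sum_{|\Im\rho|\le x^\eps\Delta/r}x^{2\Re\rho}.\]
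The zeros with $\Re\rho=\sigma+O(1/\log x)$ contribute $\ls x^{2\sigma}\Delta^{\nu(\sigma)}$ for each $r$, and $\ls x^{2\sigma}\Delta^{2\nu(\sigma)}$ after summing over $r$. So for $p=1,2,3$
\begin{equation}\label{Tp}
\sum_{r\le\Delta}T(r,\Delta)^p\ls x^{7p/4}\Delta^{(p+1)/4}+x^{3p/2}\Delta^{3(p+1)/5}+x^p\Delta^{6(p+1)/5}.
\end{equation}
Moreover $T(r,\Delta)\ls x^{7/4}\Delta^{1/4}$ for $\Delta\le x^{2/3}$, and $T(r,\Delta)\ls x\Delta$ on GRH. Taking $p=1$ proves \eqref{i}.

\subsection{Collisions, and proof of \eqref{ii}}

Let $\A$ be a $1/x$-spaced set of $N$ points where $|F|\ge\lambda$. The large sieve gives $N\lambda^2\ls x^2$. Put
\[B(r,\Delta)=\lambda^2\,\#\big(\A\cap\mathfrak M(r,\Delta)\big),\qquad V_p(\Delta)=\max_{\Delta'\le\Delta}\frac1{\Delta'}\sum_{r\le\Delta'}B(r,\Delta')^p.\]
Since $F$ has degree $O(x)$, we have $|F(\xi)|^2\ll x\int_{|\beta|\le x^{\eps-1}}|F(\xi+\beta)|^2d\beta+x^{-1}$. By \eqref{expl}, all the bounds for $T$ therefore hold for $B$, provided $\lambda\ge x^\eps(x/Z+\Delta)$.

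Let $b_\Delta(n)=\#\{\xi\in\A:\|n\xi\|\le\Delta/x\}$. Reducing fractions gives $\lambda^2b_\Delta(n)\le\sum_{rs=n}B(r,\Delta/s)$, so
\begin{equation}\label{bp}
\sum_{1\le n\le\Delta}b_\Delta(n)^p\ls\lambda^{-2p}\Delta V_p(\Delta).
\end{equation}
Let $\mathcal E_K$ count the $(\xi,\xi',k,k')$ with $\xi,\xi'\in\A$, $k,k'\asymp K$ and $\|k\xi-k'\xi'\|\ll K/x$. A Fej\'er kernel, Cauchy's inequality and the large sieve give
\begin{equation}\label{E0}
\mathcal E_K\ll\frac Kx\sum_{|n|\le x/K}\Big|\sum_{k,\xi}e(nk\xi)\Big|^2\ls\frac{N^2K^3}x+NK^2.
\end{equation}

For a finer estimate let $K\le x^{1/2-\eps}$. For fixed $\xi,\xi'$ we are counting points of length $O(K)$ in the lattice
\[\big\{\big(k,k',x(k\xi-k'\xi'-j)\big):k,k',j\in\mathbb Z\big\},\]
of determinant $x$. The cross product of two lattice vectors has the form $(x(j_1-n\xi),x(n\xi'-j_2),n)$. If it is nonzero and of length at most $\Delta<x$, then $0<|n|\le\Delta$ and both points are counted by $b_\Delta(|n|)$. By \eqref{bp} this happens for $\ls\lambda^{-4}\Delta V_2(\Delta)$ pairs.

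If the short vectors span space, there are $\ll K^3/x$ of them. If they span a plane in which the lattice has determinant $\Delta$, there are $\ll K^2/\Delta$. If they span a line, with a generator of length $L$, there are $\ll K/L$. So for any $\Delta_0<x$
\begin{equation}\label{E1}
\mathcal E_K\ls N^2\Big(\frac{K^3}x+\frac{K^2}{\Delta_0}\Big)+\frac{K^2V_2(\Delta_0)}{\lambda^4}+\max_{L\ll K}\frac KL\Pi(L),
\end{equation}
where $\Pi(L)$ is the number of pairs occurring in $\mathcal E_L$. Since $\Pi(L)\le\min(N^2,\mathcal E_L)$, the last term is
\begin{equation}\label{E2}
\ls KN^{3/2}+N^2K^3/x.
\end{equation}
Alternatively, project the lattice along a primitive vector of length $L$. Minkowski's theorem gives a second vector whose cross product with the first is nonzero and $\ll(Lx)^{1/2}$. On GRH $V_2(\Delta)\ls x^2\Delta^2$, and so
\begin{equation}\label{E3}
\lambda^4\mathcal E_K\ls K^3x^3+K^2x^4/\Delta_0+K^2x^2\Delta_0^2+K^{3/2}x^{7/2},
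\end{equation}
provided $\lambda\ge x^\eps(x/Z+\Delta_0+(Kx)^{1/2})$.

In \eqref{ii} only $j\ll x/L$ occur. Insert a majorant in $j$ with compactly supported Fourier transform, and sort arcs of length $1/x$ by the size of $|F|$. The sum is then $\ls\max\lambda^4\mathcal E_L/xL$, the maximum being over sets $\A$ as above. Use \eqref{E0} if $\lambda\le x^\eps Z^2$, and \eqref{E3} with $\Delta_0=Z^2$ otherwise. As $Z\ge x^{1/3}$, this gives \eqref{ii}.

\subsection{Proof of \eqref{iii}, apart from one case}

The set $\hh\le R$ is covered by \eqref{i} and \eqref{point}, and the set $|F|\le x^{1+\eps}/R$ by Parseval. On the rest $|F|\asymp|S|$. By Heath-Brown's identity \cite{HB} and Mellin inversion, $S$ is, up to $O(1)$, a combination with total mass $\ls1$ of sums
\[\Psi(\xi)=\sum_{n_i\sim N_i}a_1(n_1)\cdots a_s(n_s)e(n_1\cdots n_s\xi),\qquad s\ll1,\quad\prod N_i\asymp x,\quad N_1\ge N_2\ge\cdots.\]
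Here $a_i\ls1$, and $a_i$ has variation $\ls1$ if $N_i>x^{1/10}$. In $\int|F|^2|\Psi|$, the part where $|\Psi|\le x^{-\eps/2}|F|$ can be absorbed into $\int|F|^3$. It therefore suffices to show
\begin{equation}\label{goal}
N\lambda^2\lambda'\ls x^3/R
\end{equation}
when $\hh>R$, $|F|\ge\lambda$ and $|\Psi|\ge\lambda'$ on $\A$, with $\lambda'\ge\lambda\ge x^{1+\eps}/R$.

Summing over $n_1$ and using \eqref{vino} gives $\Psi\ls x/\hh+x/N_1$. So
\begin{equation}\label{typeI}
N_1<R,\qquad\lambda'\ls x/N_1.
\end{equation}
For a subproduct $K$ of the $N_i$ put $M=x/K$, and write $\Psi(\xi)=\sum_{k\asymp K}\beta_k\hat\alpha(k\xi)$ with $\alpha$ supported on integers $\asymp M$. Divide the circle into \emph{cells} of length $\asymp1/M$. The large sieve gives $\sum_{\rm cells}\sup|\hat\alpha|^2\ls M^2$, so
\[(N\lambda')^2\ls M^2\mathcal E_K.\]
Take $K\le x/R^2$ and $\Delta_0=R^2$.

In case (B), \eqref{E3} gives $N\lambda^2\lambda'\ls x^3/R+x^{11/4}K^{-1/4}$. As $N_1<x^{3/10}$, some subproduct lies in $[x^{1/5},x^{2/5}]$. This proves \eqref{goal}.

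In case (A), $B(r,\Delta)=0$ for $\Delta\le R$, so \eqref{Tp} gives $V_2(R^2)\ls x^4/R^2$. By \eqref{E1} and \eqref{E2}, either \eqref{goal} holds or $N^{1/2}\lambda'^2\ls xM$. We may thus assume
\begin{equation}\label{quad}
N\lambda^2\lambda'\ls(N\lambda^2)^{1/2}xM.
\end{equation}
This suffices if some subproduct lies in $[x^{4/15},x^{7/15}]$.

Suppose none does, and call $N_i$ large if $N_i>x^{1/5}$. The product of all the small factors, with or without one large factor, is below $x^{4/15}$. Hence there are at least four large factors. Any two have product above $x^{7/15}$, so there are exactly four. Let $\alpha=a_2*a_3*a_4$ and put the remaining variables into $k$. Then
\[x^{1/4}\ll K<x^{4/15},\qquad M\ll N_2^3\le N_1^3.\]
For the points with $\hh\le x^{2/5}$, \eqref{Tp} gives $N\lambda^2\ls x^{99/50}$. Then \eqref{goal} follows from \eqref{typeI} if $N_1\ge x^{37/150}$, and from \eqref{quad} otherwise. We may therefore assume that $\hh>x^{2/5}$ on $\A$. For this last case we need
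\begin{equation}\label{V3}
V_3(M)\ls x^{16/3}.
\end{equation}

\subsection{Proof of \eqref{V3}}

We bound $B(r,\Delta)$, for $\Delta\le M$, using $|\Psi|\ge\lambda$. Mellin inversion and Plancherel give, for coefficients $u(n)\ls1$ supported on $n\asymp x$ and $T\ge1$,
\[x\int_{|\beta|\le T/x}|\hat u(\beta)|^2d\beta\ll\int_{|t|\le x^\eps T}\Big|\sum u(n)n^{-it}\Big|^2dt+x^{-10}.\]
Apply this at each $j/r$. Write $n=mk$, and split according to $d_1=(m,r)$ and $d_2=(k,r/d_1)$. With $d=d_1d_2$, expand $e(nj/r)$ in characters mod $r/d$ and sum over $j$. This gives
\[B(r,\Delta)\ls\sum_{r=d_1d_2vr^*}\frac dv\sideset{}{^*}\sum_{\chi\bmod r^*}\int_{|t|\le x^\eps\Delta/r}|A(\chi,t)C(\chi,t)|^2dt.\]
Here $A$ and $C$ are Dirichlet polynomials of lengths $\ll M/d_1$ and $\ll K/d_2$. Their coefficients are $\ls1$ and depend only on $d_1,d_2,v$. For $p=2,3$, H\"older's inequality gives
\[\Big(\sum\int|AC|^2\Big)^p\le\Big(\sum\int|A|^2\Big)^{p-1}\sum\int|AC^p|^2.\]
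Use the hybrid mean value theorem on the first factor, and the hybrid large sieve over $r^*$ on the second \cite[Theorems 6.4 and 7.1]{M}. For a polynomial of length $U$ their constants are $r^*T+U$ and $r^{*2}T+U$. For fixed $d_1,d_2,v$ we obtain
\[\Big(\frac dv\Big)^p\Big(\frac M{d_1}\Big)^{2p-2}U\Big(\frac{\Delta^2}{d^2}+U\Big)=\frac{M^{p-1}x^p}{v^pd_1^{p-1}}\Big(\frac{\Delta^2}{d^2}+U\Big),\qquad U=\frac{MK^p}{d_1d_2^p}.\]
Summing,
\begin{equation}\label{Bp}
\sum_{r\le\Delta}B(r,\Delta)^p\ls x^{2p}+M^{p-1}x^p\Delta^2.
\end{equation}
Recall that $M\ll x^{3/4}$. For $\Delta\ge x^{2/3}$, \eqref{Bp} gives $\Delta^{-1}\sum B^3\ls x^6/\Delta\le x^{16/3}$. For $\Delta\le x^{5/9}$, \eqref{Tp} suffices. In between, \eqref{Bp} with $p=2$ and the bound $B\ls x^{7/4}\Delta^{1/4}$ give
\[\Delta^{-1}\sum B^3\ls x^{23/4}\Delta^{-3/4}+x^{9/2}\Delta^{5/4}\ll x^{16/3}.\]

\subsection{Proof of \eqref{goal} in the remaining case}

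\emph{Many dilates contribute.} By \eqref{vino} with $M$ in place of $x$,
\[\hat\alpha(\zeta)\ls M^{2/3}+\sum_{t\le\sqrt M}\omega_{M/t}(t\zeta).\]
Summed over $\zeta=k\xi$, the second term is $\ls x/\hh(\xi)+K\sqrt M\ll x^{19/30}$, which is much smaller than $\lambda'$. So $\lambda'\ls\sum_k\min(|\hat\alpha(k\xi)|,M^{2/3})$ on $\A$.

By pigeonholing there is a set $\mathcal B$ of cells, each containing $k\xi$ for $\asymp D$ pairs $(k,\xi)$, such that
\[N\lambda'\ls D\min\big(|\mathcal B|M^{2/3},|\mathcal B|^{1/2}M\big).\]
Call $k$ \emph{good} for $\xi$ if $k\xi$ lies in one of these cells. The average number of good $k$ is $\asymp s:=D|\mathcal B|/N$, and
\begin{equation}\label{sD}
s\gtrsim\lambda'M^{-2/3}\ge Kx^{-1/45},\qquad sD\gtrsim N\lambda'^2/M^2.
\end{equation}

\emph{Linear relations.} Put $Y=x^{1/30}$. A \emph{configuration} is a point $\xi\in\A$ with a triple $\mathbf k$ of distinct good integers which lie in one nonzero class modulo some prime $p\sim K/Y$. Suppose $\xi$ has $s_\xi\gg s$ good integers. By \eqref{sD}, $s_\xi$ is much larger than both $p$ and $Y$, so each $p$ supplies $\gg s_\xi^3/p^2$ triples. A triple arises from $O(1)$ primes. Hence there are $\gtrsim Ns^3Y/K$ configurations.

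Let $\mathbf a$ be the primitive vector in the direction of $(k_2-k_3,k_3-k_1,k_1-k_2)$. Its entries are nonzero and sum to zero, and $\mathbf a\cdot\mathbf k=0$. If $g=\gcd(\mathbf k)$, then $gp$ divides the differences, so $g|\mathbf a|\ll Y$. At the cost of a logarithm, restrict to $|\mathbf a|\sim Y_1\ll Y$. Then $g\ll G:=Y/Y_1$.

\emph{Multiplicity.} Fix a configuration $(\xi,\mathbf k)$. We count the configurations $(\xi',\mathbf k')$ with the same $\mathbf a$ and the same three cells. We have $\mathbf k\times\mathbf k'=t\mathbf a$ with an integer $t\ll K^2/Y_1$. Eliminating $\xi'$ gives $\|ta_i\xi\|\ll K/M$ for each $i$. As $\mathbf a$ is primitive, $\|t\xi\|\ll Y_1K/M$. Since $Y_1^2K/M=o(1)$, it follows that $\|ta_i\xi\|=|a_i|\,\|t\xi\|$. Thus $\|t\xi\|\ll K^2/Y_1x$, and \eqref{count} leaves $\ll K^2x^{-2/5}/Y_1$ nonzero values of $t$.

Given $\mathbf k'$ with gcd $g'$, the same reasoning (now $K^2/M=o(1)$) shows that two choices of $\xi'$ differ by a multiple of $1/g'$ plus $O(1/x)$. So there are $O(g')$ choices. If $t\ne0$, then $g'|t$, and $\mathbf k'/g'$ is determined modulo $\mathbf k/g$, which leaves $O(1+g/g')$ choices. If $t=0$, then $\mathbf k'=g'\mathbf k/g$. The multiplicity is therefore
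\begin{equation}\label{mult}
\ls G^2+GK^2x^{-2/5}/Y_1\ll YK^2x^{-2/5}/Y_1^2.
\end{equation}

\emph{Double counting.} For each configuration choose a pair $(k_i',\xi_i)$ from each of its three cells. This can be done in $\gg D^3$ ways, and each choice solves
\[\|a_1k_1'\xi_1+a_2k_2'\xi_2+a_3k_3'\xi_3\|\ll Y_1/M.\]
Count all solutions with a Fej\'er kernel, giving each $k_i'/K$ a majorant whose Fourier transform is supported in $[-1,1]$. Summed over $\mathbf a$, their number is, for a small constant $c$,
\[\ll\frac{Y_1K^3}M\sum_{\mathbf a}\sum_{|n|\le cM/Y_1}\prod_ib_M(a_in)\ls\frac{Y_1^2K^3}M\Big(YN^3+\sum_{1\le n\le M}b_M(n)^3\Big)\ls\frac{Y_1^2K^3x^{16/3}}{\lambda^6}.\]
Here we used \eqref{bp}, \eqref{V3} and $Yx^6\le Mx^{16/3}$. With \eqref{mult} this gives $N(sD)^3\ls K^6x^{16/3-2/5}\lambda^{-6}$. Finally, by \eqref{sD},
\[(N\lambda^2\lambda')^4\le N^4\lambda^6\lambda'^6\ls x^{6+16/3-2/5}=(x^{41/15})^4.\]
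This is \eqref{goal}, and Lemma \ref{L1} is proved.

\section{Proof of Lemma \ref{L2}}

Write $(a_1,a_2,a_3)=(l_2,-l_1,l_1-l_2)$. Let $\mathbf d=(d_0,d_1,d_2,d_3)$ run over tuples with $D=d_0d_1d_2d_3$ squarefree. Let $L_{\mathbf d}$ be the lattice where $d_0d_i|a_i$ for $i=1,2,3$, which has determinant $d_0D$. With $r_p=(p-2-1/p)^{-1}$ and $\mathfrak b=\prod_p(1-1/p)^{-2}(1-2/p-1/p^2)$,
\begin{equation}\label{div}
\Sg(l_1,l_2)=\sum_{\mathbf d:\ \mathbf l\in L_{\mathbf d}}b(\mathbf d),\qquad b(\mathbf d)=\mathfrak b\,\mu(d_0)\prod_{p|D}r_p\ll D^{\eps-1}.
\end{equation}
For a function $W(l_1,l_2)$ let $W_i(a)$ be its marginal density in $a_i$. Then
\begin{equation}\label{RW}
\sum\Sg(\mathbf l)W(\mathbf l)-\sum_i\sum_{a\ne0}\Sg_1(a)W_i(a)+2\Sg_0\int W=\sum_{\mathbf d}b(\mathbf d)\mathcal C(\mathbf d),
\end{equation}
where
\[\mathcal C(\mathbf d)=\sum_{\substack{\mathbf l\in L_{\mathbf d}\\a_1a_2a_3\ne0}}W(\mathbf l)-\sum_i\frac{d_i}D\sum_{\substack{a\ne0\\d_0d_i|a}}W_i(a)+\frac2{d_0D}\int W.\]
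The dual lattice consists of the $(u_1,u_2)/D$ with $u_1+u_2+u_3=0$ and $d_i|u_i$. In Poisson's formula, the terms with $u_i=0$ add up to $(d_i/D)\sum_{d_0d_i|a}W_i(a)$. From now on $\mathbf u$ has nonzero entries with sum zero. Inclusion--exclusion gives
\begin{equation}\label{C}
\mathcal C(\mathbf d)=\frac1{d_0D}\sum_{d_i|u_i}\hat W\Big(\frac{\mathbf u}D\Big)-\sum_i\Big(\sum_{\substack{\mathbf l\in L_{\mathbf d}\\a_i=0}}W(\mathbf l)-\frac{d_i}DW_i(0)\Big)+2W(0).
\end{equation}

We use two weights. The first is the weight in $\mathcal R(H)$, for which \eqref{RW} equals $\mathcal R(H)$ and
\[\hat W(\xi)=H^{-1}\prod_{i=1}^3\frac{\sin\pi H\xi_i}{\pi\xi_i}.\]
The second is $v(l_1)v(l_2)$, where $v$ is the indicator of an interval of length $H$ with half-integer endpoints, convolved with an even bump of mass $1$ on $[-1/4,1/4]$. For both, when $H\ge1$,
\begin{equation}\label{abs}
\sum_{\mathbf d}|b(\mathbf d)\mathcal C(\mathbf d)|\ll H^\eps.
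\end{equation}
Indeed, for $D>(2H)^{10}$ the definition gives $\mathcal C\ll H^2/D$. For smaller $D$ use \eqref{C}. Its last two terms are $O(1)$. In the first, $\hat W(\xi)\ll(1+|\xi|)^{-1}\sum_{i<j}|\xi_i\xi_j|^{-1}$, and we sum over $d_i|u_i$ by the divisor bound. In particular $\mathcal R(H)\ll H^\eps$.

\subsection{Proof of \eqref{G}}

Since $\sum_{0<l\le y}\Sg_1(l)=\Sg_0y+O(\log(y+2))$, we may move the endpoints of $I$ to half-integers, keeping $I\cap\mathbb Z$, at a cost $O(\log2H)$. Then \eqref{RW} and \eqref{abs} for the second weight give
\[\mathcal G(I)=\sum_{l\ne0}\Sg_1(l)(H-|l|)_+-\Sg_0H^2+O(H^\eps).\]
The Dirichlet series of $\Sg_1$ is $\zeta(s)\zeta(s+1)\prod_p(1+\frac{p^{-s}}{p-1})(1-p^{-s-1})$. Moving Perron's integral to $\Re s=-2/5$ proves \eqref{G}.

\subsection{Proof of \eqref{R}}

Use the first weight and insert $D^{-z}$, with small $z>0$, on the right of \eqref{RW}. Let $\mathcal J_z(X)$ be the resulting version of the left side of \eqref{R}. By \eqref{abs}, $\mathcal J_z(X)\to\mathcal J_0(X)$ as $z\to0$. Since $\mathcal C\ll H^2/D$ for $H<1$, we also have $\mathcal J_z(X)\to0$ as $X\to0$.

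Put $s=w+z$ and take Mellin transforms in \eqref{C}, using $\prod\sin(\pi tu_i)=-\frac14\sum\sin(2\pi tu_i)$. For $-z<\Re w<0$ the sums converge absolutely, and the first two terms of \eqref{C} have transform
\[\mathcal Z(w,z)=g(w)\sum_{\mathbf u}\sigma_s(\mathbf u)\Phi_w(\mathbf u)-\frac{6\zeta(w)}{w(w+1)}\,\mathfrak b\prod_p\big(1+r_p(p^{-z}+p^{-s})\big).\]
Here
\[\sigma_s(\mathbf u)=\sum_{\mathbf d:\ d_i|u_i}\frac{b(\mathbf d)d_1d_2d_3}{D^s},\qquad\Phi_w(\mathbf u)=\frac{\sum u_i|u_i|^w}{w\,u_1u_2u_3},\qquad g(w)=-\frac w{4\pi^3}\int_0^\infty\frac{\sin2\pi t}{t^{w+2}}\,dt.\]
Let $\delta$ be small, $|\Re w|\le\delta$ and $|z|\le\delta$. In this region $g$ continues holomorphically and is $\ll(1+|w|)^{\delta-1/2}$. Also $\Phi_w(\mathbf u)\ll|\mathbf u|^{\Re w-2}(|\mathbf u|/\min|u_i|)^{2\delta}$. We claim that
\begin{equation}\label{cont}
\zeta(1+s)\sum_{\mathbf u}\sigma_s(\mathbf u)\Phi_w(\mathbf u)=\sum_{J\subset\{1,2,3\}}\frac{\zeta(1+s)^{3-|J|}\zeta(1-s)^{|J|}A_J(w,z)}{|J|s-w}+A(w,z),
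\end{equation}
where $A_J$ and $A$ are holomorphic and $\ll(1+|w|)^{O(\delta)}$, and $A_J(0,0)$ is independent of $J$.

Let $\tau_s(n)=\sum_{d|n}d^{-s}$. Comparing Euler products,
\[\zeta(1+s)\sigma_s(\mathbf u)=\sum_{\mathbf e:\ e_i|u_i}\frac{\beta(\mathbf e)}{e_0(e_0e_1e_2e_3)^s}\prod_{i=1}^3\tau_s\Big(\frac{|u_i|}{e_i}\Big),\qquad\sum_{\mathbf e}\frac{|\beta(\mathbf e)|}{(e_0e_1e_2e_3)^{3/5}}<\infty.\]
Consider $|\mathbf u|\sim U$. Apart from factors $(1+|s|)^{O(1)}U^{O(\delta)}$ in the errors, the hyperbola method gives, for $y\ll U$ and $(j,r)=1$,
\begin{gather*}
\sum_{n\le y}\tau_s(n)e(nj/r)=\int_0^y\pi_s(r,t)\,dt+O(rU^{1/2}),\\
\pi_s(r,t)=\zeta(1+s)r^{-1-s}+\zeta(1-s)r^{s-1}t^{-s}.
\end{gather*}
It also gives $\sum_{n\le y}\tau_s(n)e(n\xi)\ll U/\hh(\xi)$, by \eqref{vino} with $U$ in place of $x$. Apply the circle method to $\sum u_i=0$, using this bound for one factor on the minor arcs and Parseval for the other two. For an absolute $\eta_0>0$ and $e_1e_2e_3\le U^{\eta_0}$, the sum of $\prod\tau_s(|u_i|/e_i)$ over the points with $e_i|u_i$ in any box is then the integral of
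\[\sum_r\phi(r)\prod_i\frac1{e_i}\,\pi_s\Big(\frac r{(r,e_i)},\frac{|u_i|}{e_i}\Big),\]
with error $O((1+|s|)^{O(1)}U^{2-\eta_0})$. This density is holomorphic at $s=0$.

Take $\eta$ much smaller than $\eta_0$. There are $\ll U^2(e_1e_2e_3)^{-2/3}$ points with $e_i|u_i$, and
\[\sum_rr^{-2+O(\delta)}\prod_i\frac{(r,e_i)}{e_i}\ll(e_1e_2e_3)^{-2/3+O(\delta)}.\]
So the terms with $e_1e_2e_3>U^\eta$ may be discarded from both sum and integral with a power saving. The same is true of the region $\min|u_i|<U^{1-\eta}$. On the rest, insert $\Phi_w$ by subdividing into boxes. The sum and the integral over $|\mathbf u|\sim U$ then differ by
\[\ll U^{O(\delta)}\min\big(1,(1+|w|)^{O(1)}U^{-\eta'}\big)\]
for an absolute $\eta'>0$. Summing over dyadic $U$ gives $A(w,z)$. The integrals $\int_{|\mathbf u|\ge1}\Phi_w(\mathbf u)\prod_{i\in J}|u_i|^{-s}d\mathbf u$ give the other terms of \eqref{cont} by homogeneity. At $w=s=0$ neither the angular integral nor the arithmetic factor depends on $J$. This proves the claim.

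Thus $\mathcal Z$ continues meromorphically, with $z\mathcal Z\ll|w|^{-1/4}$ for large $w$. Near the origin
\[\mathcal Z(w,z)=\sum_{j=0}^3\frac{B_j}{s^2(js-w)}+\frac{B_4}{wsz}+B_5,\]
where the $B_j$ are holomorphic. At the origin $B_j=(-1)^j\binom3jC$ for $j\le3$ and some constant $C$, while $B_4=18/\pi^2$.

Invert the Mellin transform on $\Re w=-z/2$ and move to $\Re w=\delta$. Only a simple pole at $0$ is crossed. Its residue, like the last term of \eqref{C}, is independent of $X$, and letting $X\to0$ shows that the two cancel. Hence
\[\mathcal J_z(X)=\frac1{2\pi i}\int_{\Re w=\delta}\mathcal Z(w,z)\frac{2X^w}{2-w}\,dw.\]
The left side stays bounded as $z\to0$, for every $X>0$. By uniqueness of Mellin transforms, the residue of $\mathcal Z$ at $z=0$ vanishes. So $wB_1+sB_4$ is divisible by $z$, which forces $C=6/\pi^2$. At the origin the quotient is $B_4=3C$. Therefore
\[\mathcal Z(w,0)=\Big(-C+3C-\frac C2+3C\Big)w^{-3}+O(|w|^{-2})=\frac{27}{\pi^2}w^{-3}+O(|w|^{-2}),\]
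and there is no other pole in $|\Re w|\le\delta$. Setting $z=0$ and moving to $\Re w=-\delta$ gives \eqref{R}.

\begin{thebibliography}{99}
\bibitem{Al} L. Alp\"oge, note announcing proofs of RH and GRH, 20 November 2026, https://alpo.ge/remark.pdf.
\bibitem{BI} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$, Ann. Scuola Norm. Sup. Pisa 13 (1986).
\bibitem{GM} L. Guth and J. Maynard, New large value estimates for Dirichlet polynomials, arXiv:2405.20552.
\bibitem{HB} D. R. Heath-Brown, Prime numbers in short intervals and a generalized Vaughan identity, Canad. J. Math. 34 (1982).
\bibitem{H} C. Hooley, On the Barban--Davenport--Halberstam theorem VIII, J. Reine Angew. Math. 499 (1998).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS, 2004.
\bibitem{K} V. Kuperberg, Odd moments in the distribution of primes, arXiv:2109.03767.
\bibitem{Le} S.-K. Leung, Moments of primes in progressions to a large modulus, arXiv:2402.07941.
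\bibitem{LL} H. Li and Z. Liu, Fourth moments of prime exponential sums and exceptional sets for sums and differences of primes, arXiv:2610.26756.
\bibitem{M} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, 1971.
\bibitem{MS} H. L. Montgomery and K. Soundararajan, Primes in short intervals, Comm. Math. Phys. 252 (2004).
\bibitem{O} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
\bibitem{P1} T. Parry, Primes in arithmetic progressions on average I, arXiv:2406.06450.
\bibitem{P2} T. Parry, Primes in arithmetic progressions on average II, arXiv:2409.00431.
\bibitem{V} R. C. Vaughan, Moments for primes in arithmetic progressions II, Duke Math. J. 120 (2003).
\end{thebibliography}
\end{document}
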